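\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Op}{\mathrm{Op}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bd}{\mathbf d}
\newcommand{\bm}{\mathbf m}
\newcommand{\bq}{\mathbf q}

\begin{document}

\title{On the number of opers with nilpotent $p$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count Fuchsian equations with nilpotent nonzero $p$-curvature on curves in odd characteristic. In rank two we find a closed formula for the degrees of all of Mochizuki's spiked loci, for every genus and all local exponents. This solves the enumerative form of Dwork's accessory parameter problem in characteristic $p$. In arbitrary rank, with nilpotent residues at two or more poles, the corresponding intersection numbers are read off from a power of the Steinberg character.
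\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the enumeration of logarithmic connections with nilpotent $p$-curvature. Let $C$ be a smooth projective curve of genus $g$ over an algebraically closed field $k$ of characteristic $p>2$, with a reduced divisor $D=x_1+\dots+x_n$. We put $\omega=\Omega^1_C(D)$ and assume that $\kappa=\deg\omega=2g-2+n$ is positive. Let $\ell=\omega^{-(r-1)(p-1)/2}$. An \emph{oper} of rank $r\ge2$ consists of:
\begin{itemize}
\item a rank $r$ vector bundle $V$ with a connection $\nabla\colon V\to V\otimes\omega$;
\item a map $\sigma\colon\ell\to V$ whose Wronskian $\sigma\wedge\nabla\sigma\wedge\dots\wedge\nabla^{r-1}\sigma$ vanishes nowhere.
\end{itemize}
Opers are the same as Fuchsian operators of order $r$ on $\ell^{-1}$, and they form an affine space $\Op$. Only finitely many of them have nilpotent $p$-curvature $\psi$. Those with $\psi=0$ are called \emph{dormant}. The others are sorted by the points where $\psi$ degenerates, called \emph{spikes}. The problem is to find how many there are of each sort.

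In Section \ref{s:conn} we set up intersection numbers on the moduli space of connections. In Section \ref{s:split} we replace the nilpotency condition by the condition that $\psi$ has $r$ prescribed general $1$-forms as eigenvalues. Such connections fall into components $\cJ_{\alpha,\bq}$, indexed by local exponents $\alpha$ and degrees $\bq\in\mathbb Z^r$. On each component, the opers are cut out by diagonals of copies of $\mathbb P^{p-1}\times\mathbb P^{p-1}$. This gives our first count (cf. Theorem \ref{t:split}):

\begin{thmintro}\label{A}
The intersection number $(\Op\cdot\cJ_{\alpha,\bq})$ is the coefficient of $z_1^{q_1}\cdots z_r^{q_r}$ in
\[
p^{gr}\prod_{a<b}\Big(\frac{z_a^p-z_b^p}{z_a-z_b}\Big)^{\kappa}.
\]
\end{thmintro}

In Section \ref{s:cone} we let the eigenvalues tend to zero. Consider a connection with nilpotent residues such that $\psi^r=0$ and $\psi^{r-1}\ne0$. For $0<j<r$, the map that $\psi$ induces from $\ker\psi^{j+1}/\ker\psi^j$ to a twist of $\ker\psi^j/\ker\psi^{j-1}$ has $pd_j$ zeros, where $d_j\ge0$ is an integer. Define $d_r$ by $\sum_{j=1}^r jd_j=0$. The stable connections with a given $\bd=(d_1,\dots,d_r)$, if there are any, are dense in a component $\cC_\bd$ of the nilpotent cone. Let $e_j$ be the elementary symmetric polynomials in $u_1,\dots,u_r$, and set
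\[
\St(z)=\prod_{a<b}\ \sum_{|i|\le (p-1)/2}(z_a/z_b)^i .
\]
This is the Steinberg character. For a Laurent polynomial $f=\sum f_\mu z^\mu$, write $Uf=\sum f_{p\mu}u^\mu$. We obtain (cf. Theorem \ref{t:cone}):

\begin{thmintro}\label{B}
For every $r\ge 2$ and every curve $(C,D)$ with $n\ge2$,
\[
\sum_{\bd}\,(\Op\cdot\cC_\bd)\ e_1^{d_1}\cdots e_r^{d_r}=p^{gr}\,U(\St^{\kappa}).
\]
\end{thmintro}

As the $e_j$ are algebraically independent, this determines each number $(\Op\cdot\cC_\bd)$.

Sections \ref{s:two} and \ref{s:generic} deal with rank two, where we remove all restrictions on the poles and residues. Here $\det V=\omega^{-p}$ has a canonical connection, and an oper inducing it is called an \emph{indigenous bundle}. Fix $\bm\in\{1,\dots,p\}^n$ and $d\ge0$. Let $\cN_d(\bm)\to\mathcal M_{g,n}$ be the stack of pointed curves with an indigenous bundle and a horizontal line subbundle $V_1\subset V$ such that:
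\begin{enumerate}
\item $V_1$ has zero $p$-curvature and residue $m_i/2\in\mathbb F_p$ at $x_i$;
\item on every fibre, $\psi$ is nonzero and has $\sum_i(p-m_i)+pd$ zeros.
\end{enumerate}
Every nilpotent indigenous bundle that is not dormant belongs to exactly one of these stacks, with $V_1=\ker\psi$. They are the admissible ($d=0$) and spiked ($d>0$) loci of $p$-adic Teichm\"uller theory. Let $N_d(\bm)$ be the length of the geometric generic fibre of $\cN_d(\bm)\to\mathcal M_{g,n}$.

The corresponding number for dormant bundles with residue eigenvalues $\pm m_i/2$ is known from the work of Mochizuki and Wakabayashi \cite{M2,W1,W2}. It is
\begin{equation}\label{e:dormant}
N_\infty(\bm)=\frac{p^{g-1}}{2^{2g-1}}\sum_{j=1}^{p-1}\frac{\prod_i\sin(\pi j m_i^*/p)}{\sin^{\kappa}(\pi j/p)},
\end{equation}
where $m_i^*$ is the odd one among $m_i$ and $p-m_i$. We compute all the remaining numbers (cf. Theorem \ref{t:main}):

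\begin{thmintro}\label{C}
Let $2g-2+n>0$, $|\bm|=\sum m_i$ and $\theta_j=(\theta+2\pi j)/p$. Then
\begin{align*}
\sum_{d\ge0}N_d(\bm)\,(2\cos\theta)^d
&=p^{g-1}\sum_{j=0}^{p-1}\Big(\frac{\sin\theta}{\sin\theta_j}\Big)^{2g-2}\prod_{i=1}^n\frac{\sin m_i\theta_j}{\sin\theta_j}\\
&\quad-2^{3g-3}N_\infty(\bm)\Big(\cos^{2g-2}\frac\theta2+(-1)^{|\bm|+n}\sin^{2g-2}\frac\theta2\Big).
\end{align*}
\end{thmintro}

For second order equations on $\mathbb P^1$, the description of the nilpotent locus is known as Dwork's accessory parameter problem \cite{Dw,Bo}. There, fixing $d$ amounts to fixing the least degree of a polynomial solution. Bouw \cite{Bo} determined which degrees occur when all $m_i=p$ and $p>n-2$; see also \cite{BW}. Mochizuki \cite{M1,M2} introduced the stratification in every genus and proved that the nilpotent locus with given residues has total degree $p^{3g-3+n}$. He also gave a combinatorial procedure for computing degrees on totally degenerate curves. For the dormant stratum, Liu and Osserman \cite{LO} deduced polynomiality in $p$, and Wakabayashi proved the closed formula conjectured by Joshi \cite{W1,W2}. We know of no earlier general closed formula for the spiked strata.

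In higher rank, the problem of counting nilpotent and dormant opers was raised by Joshi and Pauly \cite[\S1.1]{JP}. The total length is computed in \cite{BT,W2} and the dormant part in \cite{W2}. Theorem \ref{B} distributes the total length among the components when the residues are nilpotent and $n\ge2$. For $r\ge3$ we do not treat other residues or $n\le1$. Nor do we claim that, for $r\geq 3$, the opers of a general curve avoid the boundary of $\cC_\bd$.

Two tools are borrowed. The passage to Higgs bundles in Proposition \ref{p:morita} is a form of the correspondence of \cite{OV,Sch,Gr,CZ}. The slices of Section \ref{s:cone} are the Hecke transforms of the Hitchin section that Hausel and Hitchin \cite{HH} used over $\mathbb C$ to compute multiplicities in the nilpotent cone. We prove what we need about both.

\begin{remark}[Notation and convention]
We write $F\colon C\to C'$ for the relative Frobenius, and $D'$, $\omega'$ for the Frobenius twists of $D$, $\omega$. A Higgs bundle is a vector bundle $E$ on $C'$ with a map $\phi\colon E\to E\otimes\omega'$. We put
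\[
\nu=\tbinom r2\kappa,\qquad \delta=\nu+r(g-1)+1 .
\]
We assume $n\ge2$ until the last step of the proof of Theorem \ref{t:main}.
\end{remark}

\section{Logarithmic connections}\label{s:conn}

The $p$-curvature of a connection is a horizontal map $\psi\colon V\to V\otimes F^*\omega'$. Its characteristic polynomial lies in $B=\bigoplus_{j=1}^rH^0(C',\omega'^{\,j})$. If $R_i$ is the residue at $x_i$, then $\psi(x_i)=R_i^p-R_i$.

Opers have degree $-p\nu$. Let $M$ be the quasi-projective moduli space of stable connections of rank $r$ and of this degree \cite{La}, and let $h\colon M\to B$ be the characteristic polynomial. The obstruction space at $V$ is dual to the space of horizontal endomorphisms vanishing on $D$, which is zero. So $M$ is smooth, of dimension $r^2\kappa+1=\dim B+\delta$. The next lemma is known \cite{M1,JP,BT,W2}.

\begin{lemma}\label{l:op}
Opers are stable, and $h\colon\Op\to B$ is finite and flat.
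\end{lemma}

\begin{proof}
In a quotient connection of rank $j<r$, the image of $\sigma$ has nonzero Wronskian. The slope of the quotient is thus at least $\deg\ell-(j-1)\kappa/2$, which exceeds the slope of $V$.

The affine spaces $\Op$ and $B$ have the same dimension. Give weight $j$ to the $j$-th coefficient of an operator. The part of top weight of $\psi$ is the $p$-th power of the companion matrix, so the part of top weight of $h$ is the Frobenius map. Hence $h|_{\Op}$ is finite, and therefore flat.
\end{proof}

\subsection{Intersection numbers}
Let $\hat B=\operatorname{Spec}\hat\cO_{B,0}$ and $\hat M=M\times_B\hat B$. The scheme $\hat M$ is regular.

\begin{definition}
A \emph{slice} is a finite flat $\hat B$-scheme $W$ with a $\hat B$-morphism $W\to\hat M$. If $b$ is a point of $\hat B$ with values in a field and $Z\subset h^{-1}(b)$ is a closed subscheme of dimension $\delta$, we set
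\[
(W\cdot Z)=\sum_i(-1)^i\dim\operatorname{Tor}_i^{\hat M}(\cO_W,\cO_Z).
\]
\end{definition}

By Lemma \ref{l:op}, the base change of $\Op$ to $\hat B$ is a slice.

\begin{lemma}\label{l:int}
Let $W$ be a slice.
\begin{enumerate}
\item The number $(W\cdot Z)$ depends only on the $\delta$-cycle of $Z$, and is linear in it. For an effective cycle it is a sum of positive local terms, one at each point of intersection.
\item If $S$ is Cohen--Macaulay of dimension $\delta$ and $f\colon S\to h^{-1}(b)$ is finite near the image of $W$, then $(W\cdot f_*[S])$ is the length of $W\times_{\hat M}S$.
\item The number $(W\cdot Z)$ is constant in flat families over $k[[s]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\cO_W$ is Cohen--Macaulay of codimension $\delta$ on $\hat M$. Thus (1) follows from Serre's vanishing and positivity theorems \cite[Ch.~V]{Se}. Locally $\cO_W$ has a free resolution of length $\delta$. Its pullback to $S$ has homology of finite length, so it has no higher homology, by the acyclicity lemma. This gives (2). In (3), the two numbers are the Euler characteristics of the two fibres of a perfect complex of $k[[s]]$-modules.
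\end{proof}

\subsection{Higgs bundles}
Let $\Sigma\to C'\times\hat B$ be the spectral curve, with tautological section $\lambda$ of $\omega'$. A Higgs bundle over a $\hat B$-scheme is a module on $\Sigma$. Likewise a connection is a module on $F^*\Sigma=C\times_{C'}\Sigma$, with $\lambda$ acting by $\psi$.

The series $\tau(\lambda)=-\sum_{j\ge0}\lambda^{p^j}$ satisfies $\tau^p-\tau=\lambda$. Hence, for a connection over a $\hat B$-scheme, $R_i-\tau(\psi(x_i))$ is equal to its own $p$-th power. Its eigenvalues lie in $\mathbb F_p$ and are locally constant in families. We call them the \emph{exponents} at $x_i$.

\begin{prop}\label{p:morita}
There is an invertible sheaf $\cP$ on $F^*\Sigma$ with a $\Sigma$-linear connection of $p$-curvature $\lambda$ and residues $\tau(\lambda)$, whose restriction to the reduced closed fibre is $(\cO_C,d)$. Over any $\hat B$-scheme, the functor $E\mapsto\cP\otimes F^*E$ is an equivalence from Higgs bundles to connections whose exponents are all zero.
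\end{prop}

\begin{proof}
Cover $C$ by open sets on which $\omega$ is generated by a form $d\log t$ with residue $1$ at each of its poles, and use this form to regard $\lambda$ as a function. On each infinitesimal neighbourhood of $C'$ in $\Sigma$, the connection $d+\tau(\lambda)\,d\log t$ is a local solution. Two solutions differ by a connection with no poles and zero $p$-curvature. By Cartier descent, they differ by a line bundle on that neighbourhood. The obstructions to extending $(\cO_C,d)$ from one neighbourhood to the next therefore lie in $H^2$ of coherent sheaves on $C'$, and vanish. Grothendieck's existence theorem gives $\cP$.

If $V$ has zero exponents, then $V\otimes\cP^{-1}$ has zero residues and zero $p$-curvature. Cartier descent now provides the inverse functor.
\end{proof}

\section{Split spectral curves}\label{s:split}

Since $n\ge2$ and $p$ is odd, the system $|\omega'|$ is free and defines a separable morphism. We can thus choose $\eta_1,\dots,\eta_r\in H^0(\omega')$ so that the differences $\eta_a-\eta_b$, $a<b$, have altogether $\nu$ distinct zeros, none of them in $D'$. Consider the point
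\[
b(s)=\prod_a(\lambda-s\eta_a)\in\hat B(k[[s]]).
\]
In this section we work over $k((s))$. The spectral curve is then a union of $r$ sheets isomorphic to $C'$, meeting in $\nu$ nodes.

A \emph{presentation} is an exact sequence
\begin{equation}\label{e:pres}
0\longrightarrow E\longrightarrow\bigoplus_aL_a\longrightarrow\bigoplus_y\Lambda_y\longrightarrow0,
\end{equation}
where $L_a$ is a line bundle on the $a$-th sheet and, for each node $y$ joining sheets $a$ and $b$, $\Lambda_y$ is a one-dimensional quotient of $L_{a,y}\oplus L_{b,y}$. Presentations with fixed degrees form a smooth irreducible stack of dimension $r(g-1)+\nu=\delta-1$. The map that remembers only $E$ is finite, and it is an isomorphism onto its image over the invertible sheaves; see \cite{OS}.

Let $\alpha=(\alpha_{ia})$ be a family of elements of $\mathbb F_p$, lifted to integers. Let $x_{ia}\in F^*\Sigma$ be the point above $x_i$ on the $a$-th sheet. We pull back \eqref{e:pres} by $F$ and tensor with $\cP(-\sum\alpha_{ia}x_{ia})$. This gives
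\begin{equation}\label{e:presV}
0\longrightarrow V\longrightarrow\bigoplus_aM_a\longrightarrow\bigoplus_y\Delta_y\otimes\Lambda_y\longrightarrow0 .
\end{equation}
Here $M_a$ is a fixed twist of $F^*L_a$, with $p$-curvature $s\eta_a$ and exponents $\alpha_{ia}$, and $\Delta_y$ is a fixed vector space of dimension $p$. Put $q_a=\deg M_a-\deg\ell$. The vectors $\bq$ that occur with $\deg V=-p\nu$ are those satisfying
\begin{equation}\label{e:q}
\sum_aq_a=(p-1)\nu,\qquad q_a+\deg\ell+\sum_i\alpha_{ia}\equiv0\pmod p .
\end{equation}
For such $\bq$, let $\cJ_{\alpha,\bq}\subset h^{-1}(b(s))$ be the locus of stable connections obtained in this way. It is empty or a closed subvariety of dimension $\delta$.

\begin{thm}\label{t:split}
For $(\alpha,\bq)$ satisfying \eqref{e:q}, the number $(\Op\cdot\cJ_{\alpha,\bq})$ is the coefficient of $z^\bq$ in
\[
p^{gr}\prod_{a<b}\big(z_a^{p-1}+z_a^{p-2}z_b+\dots+z_b^{p-1}\big)^\kappa .
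\]
\end{thm}

\begin{proof}
By Lemma \ref{l:int}(2), we must find the length of the finite scheme of presentations together with an oper structure $\sigma\colon\ell\to V$. Let $\sigma_a\colon\ell\to M_a$ be the components of a map $\sigma\colon\ell\to V$.

We claim that $\sigma$ is an oper structure if and only if all the $\sigma_a$ are nonzero. Necessity is clear. Conversely, the connection generated by $\sigma$ over the function field is stable under $\psi$. Since $\psi$ has distinct eigenvalues, this connection has rank $r$. So the Wronskian is nonzero. It is a map between line bundles of the same degree, hence an isomorphism.

The pairs $(L_a,\sigma_a)$ with $\sigma_a\ne0$ are represented by
\[
X_a=\operatorname{Sym}^{q_a}C\times_{\operatorname{Pic}(C)}\operatorname{Pic}(C'),
\]
where the second map is $L_a\mapsto M_a\otimes\ell^{-1}$. This map is a translate of the Verschiebung. So $X_a$ is finite and flat of degree $p^g$ over $\operatorname{Sym}^{q_a}C$, and in particular Cohen--Macaulay. For the universal bundle $L_a$, the numerical class $z_a=c_1(L_{a,y})$ is the pullback of the class of the divisors containing a fixed point. It is independent of $y$, and $\int_{X_a}z_a^{q_a}=p^g$.

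Let $X\to\prod X_a$ be the $(\mathbb P^1)^\nu$-bundle of choices of the quotients $\Lambda_y$. It is projective and Cohen--Macaulay of dimension $p\nu$. By \eqref{e:presV} and the claim, our finite scheme is the zero scheme of a section of the rank $p\nu$ bundle $\bigoplus\Delta_y\otimes\Lambda_y$ on $X$. Its length is therefore
\[
\int_X\prod_yc_1(\Lambda_y)^p .
\]
If $y$ joins sheets $a$ and $b$, integration along the corresponding $\mathbb P^1$ sends $c_1(\Lambda_y)^p$ to $(z_a^p-z_b^p)/(z_a-z_b)$. Each pair of sheets has $\kappa$ nodes, and the formula follows.
\end{proof}

\section{The nilpotent cone}\label{s:cone}

Let $\bd\in\mathbb Z_{\ge0}^{r-1}\times\mathbb Z$. Following Laumon \cite{Lau}, consider the stack $\cS_\bd$ of Higgs bundles with a complete flag of subbundles $E_j$ such that $\phi E_j\subset E_{j-1}\otimes\omega'$, subject to the following conditions on $G_j=E_j/E_{j-1}$. The bundle $G_r$ has degree $d_r$, and for $j<r$ the map $G_{j+1}\to G_j\otimes\omega'$ is nonzero on every fibre, with divisor $Y_j$ of degree $d_j$. Necessarily $E_j=\ker\phi^j$, so forgetting the flag is a monomorphism.

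\begin{lemma}\label{l:strata}
The stack $\cS_\bd$ is smooth and irreducible of dimension $\delta-1$.
\end{lemma}

\begin{proof}
Let $\mathfrak b\supset\mathfrak n$ be the sheaves of endomorphisms preserving, respectively lowering, the flag. Deformations are governed by the complex $[\phi,\cdot]\colon\mathfrak b\to\mathfrak n\otimes\omega'$. Its cokernel is torsion, so $\mathbb H^2=0$. The dimension is $\chi(\mathfrak n\otimes\omega')-\chi(\mathfrak b)=\delta-1$. The Rees construction connects each object to its associated graded object within $\cS_\bd$. The graded objects are parametrized by $\operatorname{Pic}^{d_r}(C')\times\prod\operatorname{Sym}^{d_j}C'$, which is connected.
\end{proof}

We say that a point of $\cS_\bd$ is \emph{mild} if $\phi$ is regular nilpotent outside a finite subset of $C'\setminus D'$, and at each point of this subset the completion of $E$ is isomorphic to an ideal
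\[
(t,\lambda^{r-j})\subset k[[t,\lambda]]/(\lambda^r),\qquad 0<j<r .
\]

\begin{lemma}\label{l:mild}
Near a mild point, $\cS_\bd$ is isomorphic to the reduced stack of nilpotent Higgs bundles.
\end{lemma}

\begin{proof}
It is enough to show that a nilpotent Higgs bundle over a complete discrete valuation ring $R$, with mild closed fibre, comes from an $R$-point of $\cS_\bd$. Indeed, no other component then passes through the mild point. Moreover our monomorphism is finite near it, by Zariski's main theorem, and so is a closed immersion there.

We thus have to prove that the $\ker\phi^i$ are subbundles. This is clear where $\phi$ is regular. At an exceptional point, regard $E$ as a module over $A=R[[t,\lambda]]$. It has a square presentation with determinant $\lambda^r$ up to a unit, which we can take of the form
\[
\begin{pmatrix}f&-t_1\\ v&f'\end{pmatrix}\equiv\begin{pmatrix}\lambda^{r-j}&-t\\0&\lambda^j\end{pmatrix}\pmod{\mathfrak m_R}.
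\]
We have $A=R[[t_1,\lambda]]$. By row and column operations we may assume that $f,f'\in R[[\lambda]]$. Reducing the determinant modulo $t_1$ shows that $f$ and $f'$ are unit multiples of $\lambda^{r-j}$ and $\lambda^j$. Then $\lambda^r$ divides $v$, and a row operation removes $v$. So $E$ is isomorphic to the ideal $(t_1,\lambda^{r-j})$ of $A/(\lambda^r)$. Each $E/\ker\lambda^i$ is then free over $R[[t_1]]$. It is thus Cohen--Macaulay, and therefore free over $R[[t]]$.
\end{proof}

Next we construct slices. Choose a line bundle $G$ of degree $d_r$ on $C'$ and, for $0<j<r$, choose $d_j$ points said to be of type $j$. We take all these points distinct, outside $D'$ and outside the zeros of the $\eta_a-\eta_b$. Let $W_\bd\to\hat B$ parametrize, for each chosen point $y$ of type $j$, a monic factor $f_y$ of degree $r-j$ of the polynomial $b(y)$. The scheme $W_\bd$ is local, and it is finite and flat over $\hat B$. It carries the Higgs bundle
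\[
E=G\big(\textstyle\sum y\big)\otimes\mathcal I,
\]
where $\mathcal I\subset\cO_\Sigma$ equals $(t,f_y)$ above $y$, for a coordinate $t$ at $y$, and is trivial elsewhere. The closed point of $W_\bd$ gives a mild point of $\cS_\bd$.

\begin{lemma}\label{l:trans}
The fibre product of $W_\bd$ and $\cS_\bd$ over the stack of Higgs bundles is a reduced point.
\end{lemma}

\begin{proof}
Take a $k[\epsilon]$-point of the fibre product. Its characteristic polynomial is $\lambda^r$. Near a point $y$ of type $j$ we identify $E$ with $\mathcal I$. The subbundle $E_j$ is killed by $\lambda^j$, so it lies in $\lambda^{r-j}\cO_\Sigma$. It equals this ideal modulo $\epsilon$. Hence $\mathcal I$ contains a unit multiple of $\lambda^{r-j}$. This forces $f_y=\lambda^{r-j}$, so the tangent vector is zero.
\end{proof}

Now assume $\sum jd_j=0$. Then $\deg E=-\nu$, and Proposition \ref{p:morita} turns the points of $\cS_\bd$ into connections of degree $-p\nu$. Their only horizontal subbundles are the $\ker\psi^j$, whose degrees depend only on $\bd$. So either all of them are stable or none is. We denote by $\cC_\bd\subset M$ the closure of the stable ones.

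\begin{thm}\label{t:cone}
We have $\sum_\bd(\Op\cdot\cC_\bd)\,e_1^{d_1}\cdots e_r^{d_r}=p^{gr}U(\St^\kappa)$.
\end{thm}

\begin{proof}
Take $\alpha=0$, and write $\cJ_\mu$ for the component with $\deg L_a=\mu_a$. Then $q_a=p\mu_a+(r-1)(p-1)\kappa/2$, and Theorem \ref{t:split} reads
\begin{equation}\label{e:gen}
\sum_\mu(\Op\cdot\cJ_\mu)\,u^\mu=p^{gr}U(\St^\kappa).
\end{equation}

Let $\cJ^0_\mu$ be the flat limit of $\cJ_\mu$ at $s=0$. It consists of connections with nilpotent residues. The residue of an oper has the cyclic vector $\sigma$. So for an oper in $\cJ_\mu^0$ the matrix $\psi(x_1)=R_1^p-R_1$ is regular nilpotent, and the same holds at nearby points of $h^{-1}(0)$. By Lemma \ref{l:strata},
\[
[\cJ_\mu^0]=\sum_\bd c_{\mu,\bd}\,[\cC_\bd]+(\text{components disjoint from }\Op).
\]

Suppose that $\cC_\bd$ is nonempty. By Lemmas \ref{l:mild} and \ref{l:trans}, the slice $W_\bd$ satisfies $(W_\bd\cdot\cC_\bd)=1$ and meets no other component of $h^{-1}(0)$. Hence $c_{\mu,\bd}=(W_\bd\cdot\cJ_\mu)$, by Lemma \ref{l:int}(3).

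A point of $W_\bd$ above $b(s)$ is a choice, for each $y$ of type $j$, of the set $A_y$ of $j$ sheets on which $f_y$ does not vanish. The sheaf $E$ is then invertible, with $\deg L_a=d_r+\#\{y\mid a\in A_y\}$. At such a point $W_\bd$ is \'etale over $\hat B$, so $h$ is smooth and the local intersection number is $1$. Therefore
\[
\sum_\mu c_{\mu,\bd}\,u^\mu=e_1^{d_1}\cdots e_r^{d_r}.
\]
We conclude by substituting $(\Op\cdot\cJ_\mu)=\sum_\bd c_{\mu,\bd}(\Op\cdot\cC_\bd)$ in \eqref{e:gen}.
\end{proof}

Lemma \ref{l:int}(1) now gives the following consequence.

\begin{cor}
For every $\kappa\ge1$, the expansion of $U(\St^\kappa)$ in the monomials $e_1^{d_1}\cdots e_r^{d_r}$ has nonnegative coefficients. The component $\cC_\bd$ contains an oper if and only if the coefficient of the corresponding monomial is nonzero.
\end{cor}

\section{Connections of rank two}\label{s:two}

Let $r=2$. Fix $\bm$, and consider connections whose exponents at $x_i$ are $\pm m_i/2$. Put $I=\{i\mid m_i\ne p\}$. We write $\bm'\sim\bm$ if $\bm'$ is obtained by replacing some of the $m_i$, $i\in I$, by $p-m_i$. These vectors correspond to the $2^{|I|}$ ways of ordering the exponents, and we will use all of them together. We set
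\[
[m]=\frac{z^m-z^{-m}}{z-z^{-1}},\qquad Uf(u)=\frac1p\sum_{z^p=u}f(z),\qquad w=u+u^{-1}.
\]

\subsection{Elementary transformations}
Elementary transformations along eigenlines shift the exponents by integers; see for instance \cite[\S3]{FLM}. We use them to return to zero exponents.

\begin{lemma}\label{l:par}
Over $\hat B$, connections with exponents $\pm m_i/2$ are equivalent to Higgs bundles with a $\phi$-invariant line $l_i\subset E_{x_i}$ for each $i\in I$. Above $b(s)$, the sheet containing $l_i$ has exponent $m_i/2$. Up to a twist common to both sheets, $M_a$ is obtained from $\cP\otimes F^*L_a$ by subtracting $(p-m_i)x_i$ for each $i\in I$ such that $l_i$ is not on sheet $a$.
\end{lemma}

\begin{proof}
Twist by a divisor supported on $D$ so that the exponents become $0$ and $p-m_i$. Let $t$ be a coordinate at $x_i$, $i\in I$. On the completion of $V$, the operator $\nabla_{t\partial_t}-\tau(\psi)$ equals its $p$-th power. So there is a basis of eigenvectors $v_1,v_2$ with eigenvalues $0$ and $p-m_i$. The operator commutes with $\psi$, whence
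\[
\psi v_1\in\langle v_1,t^{m_i}v_2\rangle,\qquad\psi v_2\in\langle t^{p-m_i}v_1,v_2\rangle .
\]
The lattice $\tilde V=\langle v_1,t^{m_i-p}v_2\rangle$ is therefore stable under $\nabla$. It has zero exponents, and $v_1$ spans a $\psi$-invariant line in its fibre.

Conversely, for a connection $\tilde V$ with zero exponents, the same operator gives $\tilde V/t^p=\tilde V_{x_i}\otimes k[t]/(t^p)$. We recover $V$ as the preimage of $l_i\otimes k[t]/(t^{p-m_i})$. It remains to apply Proposition \ref{p:morita} to $\tilde V$.
\end{proof}

We call this the \emph{$\bm$-description}. Let $\cS_{\bm,d}$ be the stack which, in the $\bm$-description, is $\cS_\bd$ with $d_1=d$ and $l_i=E_{1,x_i}$. Here $d_2$ is fixed by the degree of $V$. In terms of connections, $\cS_{\bm,d}$ classifies pairs $V_1\subset V$ such that $V_1$ and $V/V_1$ have zero $p$-curvature and residues $m_i/2$ and $-m_i/2$, and
\[
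\operatorname{div}\psi=\sum(p-m_i)x_i+F^*Y,\qquad\deg Y=d .
\]
A point is mild if and only if $Y$ is reduced and disjoint from $D'$. As before, stability is constant on $\cS_{\bm,d}$. Let $\cC_{\bm,d}\subset M$ be the closure of its stable part.

If some $m_i=p$, no oper is dormant, and we put $\cC_\infty=\emptyset$. Otherwise we let $\cC_\infty\subset M$ be the locus $\psi=0$. It is an open subset of the moduli of simple parabolic bundles $(E,l)$, so it is smooth and irreducible of dimension $\delta$, or empty. Every component of $h^{-1}(0)$ that has our exponents and meets $\Op$ is either $\cC_\infty$ or some $\cC_{\bm',d}$ with $\bm'\sim\bm$.

Write $\cJ_{\bm,\bq}$ for $\cJ_{\alpha,\bq}$ with $\alpha_{i1}=m_i/2=-\alpha_{i2}$. By \eqref{e:q}, $q_1-q_2$ runs over the even integers congruent to $-|\bm|$ modulo $p$. We form the generating function of cycles
\[
J_\bm=\sum_\bq[\cJ_{\bm,\bq}]\ u^{(q_1-q_2+|\bm|)/p}.
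\]
Theorem \ref{t:split} gives
\begin{equation}\label{e:OpJ}
(\Op\cdot J_\bm)=p^{2g}\,U\big(z^{|\bm|}[p]^\kappa\big).
\end{equation}

\begin{lemma}\label{l:spiked}
Let $\bm'\sim\bm$ and suppose $\cC_{\bm,d}\neq\emptyset$. The coefficient of $\cC_{\bm,d}$ in the limit of $J_{\bm'}$ at $s=0$ is $w^d\,u^{\#\{i\mid m_i'=m_i\}}$.
\end{lemma}

\begin{proof}
Use the $\bm$-description. Let $W\to W_\bd$ be the finite flat cover given by choosing a root of $b(x_i)$ for each $i\in I$. As $\phi(x_i)$ is regular, the root determines an invariant line $l_i$, and $W$ becomes a slice. Lemma \ref{l:mild} remains valid, because over a reduced base the only invariant line of a regular nilpotent matrix is its kernel. Lemma \ref{l:trans} remains valid, because $l_i=E_{1,x_i}$ forces the chosen root to be zero. So the coefficient is $(W\cdot J_{\bm'})$.

The points of $W$ above $b(s)$ are reduced, and we compute $q_1-q_2+|\bm'|$ at each of them. Each of the $d$ points $y$ contributes $p$ or $-p$, which accounts for $w^d$. An index $i\notin I$ contributes $p$. For $i\in I$ we apply Lemma \ref{l:par}. If $l_i$ is on the first sheet, then $m_i'=m_i$ and the contribution is $(p-m_i)+m_i=p$. If it is on the second sheet, then $m'_i=p-m_i$ and the contribution is $0$.
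\end{proof}

\subsection{The dormant component}

\begin{lemma}\label{l:dormant}
Suppose $\cC_\infty\ne\emptyset$. Its multiplicity in $h^{-1}(0)$ is $2^{3g-3+2n}$. Its coefficient in the limit of $J_\bm$ is
\[
H_\bm=2^{g-1}\Big((2+w)^{g-1}(1+u)^n+(-1)^{|\bm|}(2-w)^{g-1}(1-u)^n\Big).
\]
\end{lemma}

\begin{proof}
Use the $\bm$-description, and take a general point $(E,l)$ of $\cC_\infty$. Let $W$ be the vector space of Higgs fields on $E$ preserving the lines $l_i$. All of them give stable connections, and $\dim W=\dim B$ by Riemann--Roch.

The space $W$ contains no nonzero nilpotent field. Indeed, the stable objects with a nonzero nilpotent field form finitely many strata of dimension $\delta$. Since $\phi$ can be scaled, their underlying parabolic bundles fill a subset of $\cC_\infty$ of smaller dimension.

The map $W\to B$ is given by linear forms and $h^0(\omega'^2)=3g-3+2n$ quadrics. It is therefore finite and flat of degree $2^{3g-3+2n}$. The resulting slice meets $\cC_\infty$ in a reduced point and meets no other component. This proves the first assertion, and shows that the coefficient we want is $(W\cdot J_\bm)$.

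We must count the presentations of $E$ with $\deg L_a=\mu_a$ and all $l_i$ on the first sheet. These are the pairs $\pi_a\colon E\to L_a$, where $L_2=L_1^{-1}\otimes\det E\otimes\omega'$, such that
\begin{equation}\label{e:pairs}
\pi_1\wedge\pi_2=\eta_2-\eta_1,\qquad\pi_2(l_i)=0\ \text{ for all } i .
\end{equation}

The pairs $(L_1,\pi_1)$ with $\pi_1\ne0$ form the Quot scheme $X$ of invertible subsheaves $L=L_1^{-1}\otimes\det E\subset E$. Its obstruction spaces are dual to the spaces $\operatorname{Hom}(E/L,L\otimes\Omega^1_{C'})$. These consist of nilpotent elements of $W$, so they vanish. Thus $X$ is smooth of dimension
\[
j=\mu_1-\mu_2+\kappa-g+1 .
\]
Let $\xi$ be the first Chern class of a fibre of the universal $L_1$, and let $\Theta$ be the pullback of the theta class. The direct image of a rank two bundle twisted by a normalized Poincar\'e bundle has total Chern class $e^{-2\Theta}$. Hence $\xi^{j-i}$ pushes forward to $(2\Theta)^{g-i}/(g-i)!$ on the Jacobian, and
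\[
\int_X\xi^{j-i}\Theta^i=2^{g-i}\frac{g!}{(g-i)!}\qquad(0\le i\le\min(j,g)).
\]

The maps $\pi_2$ killing the $l_i$ are the sections of $E^\circ\otimes L_1^{-1}$, for a fixed rank two bundle $E^\circ$. The Euler characteristic of this sheaf is $\chi=\kappa-g+1-j$. Let $T$ be the cone, on $X$, of
\[
\pi_1\wedge\colon R\Gamma(E^\circ\otimes L_1^{-1})\longrightarrow R\Gamma(\omega').
\]
This map is injective on $H^0$ at every point of $X$, since an element of the kernel gives a nilpotent field $E\to L\otimes\omega'\to E\otimes\omega'$ in $W$. Also $H^1(\omega')=0$. So $T$ is a vector bundle of rank $j$, and
\[
c(T)=(1-\xi)^{-\chi}e^{2\Theta/(1-\xi)} .
\]
The form $\eta_2-\eta_1$ defines a section of $T$ whose zero scheme is the finite scheme \eqref{e:pairs}. Its length is the coefficient of $\xi^j$ in
\[
2^g(1-\xi)^{-\chi}\sum_i\binom gi\Big(\frac{\xi}{1-\xi}\Big)^i=2^g(1-\xi)^{j-\kappa-1},
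\]
that is, $2^g\binom\kappa j$.

By Lemma \ref{l:par}, the corresponding exponent of $u$ is $\mu_1-\mu_2+n=j-g+1$. It runs over the integers with the parity of $|\bm|$. So $(W\cdot J_\bm)$ is the part of that parity of
\[
2^gu^{1-g}(1+u)^\kappa=2^g(2+w)^{g-1}(1+u)^n,
\]
which is $H_\bm$.
\end{proof}

\begin{prop}\label{p:two}
Put $P_\bm=\sum_d(\Op\cdot\cC_{\bm,d})\,w^d$. On every curve with $n\ge2$,
\[
P_\bm=p^{2g}\,U\Big([p]^{2g-2}\prod_i[m_i]\Big)-2^{g-1}(\Op\cdot\cC_\infty)\Big((2+w)^{g-1}+(-1)^{|\bm|+n}(2-w)^{g-1}\Big).
\]
\end{prop}

\begin{proof}
By \eqref{e:OpJ} and the two previous lemmas, for each $\bm'\sim\bm$ we have
\[
\sum_{\bm''\sim\bm}u^{\#\{i\mid m_i'=m_i''\}}P_{\bm''}=p^{2g}U\big(z^{|\bm'|}[p]^\kappa\big)-(\Op\cdot\cC_\infty)H_{\bm'} .
\]
The matrix of this system is the tensor product of a factor $\left(\begin{smallmatrix}u&1\\1&u\end{smallmatrix}\right)$ for each $i\in I$ and a factor $u$ for each $i\notin I$. We apply its inverse to the right hand side.

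The operator $U$ is linear over functions of $u=z^p$. For $i\in I$, the monomial $z^{m_i}$ is replaced by
\[
\frac{uz^{m_i}-z^{p-m_i}}{u^2-1}=\frac{[m_i]}{[p]} .
\]
For $i\notin I$ it is replaced by $1=[m_i]/[p]$. This gives the first term. The second term occurs only when $I=\{1,\dots,n\}$. The vectors $(1)_{\bm'}$ and $((-1)^{|\bm'|})_{\bm'}$ are then eigenvectors, with eigenvalues $(u+1)^n$ and $(u-1)^n$. This gives the second term.
\end{proof}

\section{The generic curve}\label{s:generic}

To turn Proposition \ref{p:two} into a formula for degrees, we show that on the generic curve the opers avoid the intersections of components. In the next two lemmas $(C,D)$ is the geometric generic point of $\mathcal M_{g,n}$.

Every oper of rank two is uniquely an indigenous bundle plus a scalar $1$-form. Since $C$ is ordinary, the forms $\beta$ such that $d+\beta$ has zero $p$-curvature make up a reduced scheme, and $p^g$ of them are holomorphic.

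\begin{lemma}\label{l:genmild}
Every point of $\cN_d(\bm)$ above $(C,D)$ is mild.
\end{lemma}

\begin{proof}
A first order deformation of a pointed curve is glued from automorphisms $1+\epsilon v$, where the $v$ are logarithmic vector fields. The operators $1+\epsilon\nabla_v$ identify connections on it with connections on the trivial deformation. They act trivially on $C'$, and they respect horizontal subbundles, $p$-curvatures and conjugacy classes of residues.

We thus get a map from the first order deformations of a curve with an indigenous bundle to those of the connection on the fixed curve, with determinant and residue eigenvalues fixed on both sides. This map is an isomorphism. Indeed, the oper filtration writes the target as an extension of $H^1(\omega^{-1})$ by $H^0(\omega^2(-D))$; compare \cite[Ch.~I, \S2]{M1}. The source is such an extension too, and the map is the identity on both ends up to sign.

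Hence the tangent spaces of $\cN_d(\bm)$ are those of the fixed determinant part $\cS^0$ of $\cS_{\bm,d}$. They have dimension $\delta-g=3g-3+n$. So $\cN_d(\bm)$ is smooth along every component that dominates $\mathcal M_{g,n}$.

The map $\cS^0\to\operatorname{Sym}^dC'$ given by $Y$ is smooth. In fact, the choice of $(G_1,G_2)$ for a given $Y$ is the extraction of a square root, and extensions of line bundles on a curve are unobstructed.

Now take a point of a dominant component. Choose a function on the family of curves which is an \'etale coordinate near $Y$, separates the points of $Y$, and is constant along the marked sections meeting $Y$. Its Frobenius twist turns $Y$ into a monic polynomial of degree $d$. We get a local map $\cN_d(\bm)\to\mathbb A^d$, whose differential is surjective by the above. This map is dominant, so the general $Y$ is reduced and disjoint from $D'$.
\end{proof}

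\begin{lemma}\label{l:gendormant}
A dormant oper on $(C,D)$ lies on no $\cC_{\bm',d}$.
\end{lemma}

\begin{proof}
Consider the length of $\Op\cap h^{-1}(0)$ at a dormant point. By Lemmas \ref{l:int} and \ref{l:dormant}, the component $\cC_\infty$ contributes at least $2^{3g-3+2n}$ to it, and any other component through the point contributes positively. So it suffices to show that the scheme of nilpotent indigenous bundles, with unrestricted residues, has length at most $2^{3g-3+2n}$ at each point.

This scheme extends to a finite flat stack over $\overline{\mathcal M}_{g,n}$; see \cite{M2} and \cite[Ch.~3]{W2}. We follow Mochizuki and specialize to a totally degenerate curve. There, an indigenous bundle is freely determined by the squares $\rho^2$ of its residue eigenvalues at the $3g-3+n$ nodes and the $n$ marked points. A quadratic differential is likewise determined by its residues. The nilpotent scheme is thus defined by the $3g-3+2n$ equations
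\[
(\rho^p-\rho)^2=0
\]
in the separate variables $\rho^2$. Each has roots of multiplicity at most two. Since local lengths cannot decrease under specialization, the bound follows.
\end{proof}

\begin{thm}\label{t:main}
Whenever $2g-2+n>0$, we have
\[
\sum_dN_d(\bm)w^d=p^gU\Big([p]^{2g-2}\prod_i[m_i]\Big)-2^{g-1}N_\infty(\bm)\Big((2+w)^{g-1}+(-1)^{|\bm|+n}(2-w)^{g-1}\Big).
\]
\end{thm}

Setting $u=e^{\sqrt{-1}\,\theta}$ gives Theorem \ref{C}.

\begin{proof}
Suppose first that $n\ge2$, and work on the geometric generic curve. By Lemmas \ref{l:mild}, \ref{l:genmild} and \ref{l:gendormant}, the component $\cC_{\bm,d}$ coincides with the smooth stratum $\cS_{\bm,d}$ near $\Op$. Taking into account the $p^g$ scalar forms, Lemma \ref{l:int}(2) gives
\[
(\Op\cdot\cC_{\bm,d})=p^gN_d(\bm),\qquad(\Op\cdot\cC_\infty)=p^gN_\infty(\bm).
\]
The formula now follows from Proposition \ref{p:two}.

For $n\le1$ we add marked points with $m=1$. By \eqref{e:dormant}, this does not change the right hand side. It remains to check that $N_d(\bm,1)=N_d(\bm)$.

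Let $x$ be the new point, and take a family in $\cN_d(\bm,1)$. After a twist by $\cO(\frac{p-1}2x)$, the residues at $x$ are $1$ on $V_1$ and $0$ on $V/V_1$. On $\tilde V=V+V_1(x)$ the residue $R$ is strictly triangular, and $\psi(x)=0$. As $\psi(x)=-R$, there is no pole at $x$. So $(\tilde V,\sigma,V_1(x))$ is a family in $\cN_d(\bm)$, in which $\sigma(x)$ is transversal to the horizontal subbundle.

Conversely, from a family $(\tilde V,\sigma,\tilde V_1)$ with this transversality we recover $V=\sigma(\ell)+\tilde V(-x)$ and $V_1=\tilde V_1(-x)$. The fibre of $\cN_d(\bm)$ is finite, so transversality holds at all its points when $x$ is generic. The two generic fibres are therefore isomorphic.
\end{proof}

\begin{remark}
We end with two examples. For $(g,n)=(3,0)$, Theorem \ref{C} and \eqref{e:dormant} give
\[
N_0=\frac{p^2(14p^4+20p^2+11)}{45},\quad
N_2=\frac{p^2(p^2-1)(29p^2-11)}{180},\quad
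N_\infty=\frac{p^2(p^2-1)(p^2+11)}{1440}.
\]
We have $N_0+4N_2+64N_\infty=p^6$, in agreement with Mochizuki's total degree. For $p=3$ we find $N_0=265=13+63\cdot4$. This is the number of Cartier eigenforms, up to sign, attached to the $64$ line bundles of order dividing two, as one expects from Hoshi's description \cite{Ho}.

For third order equations on $\mathbb P^1$ with four poles and nilpotent residues, Theorem \ref{B} gives
\[
\sum_\bd(\Op\cdot\cC_\bd)\,e_1^{d_1}e_2^{d_2}e_3^{d_3}=\frac{p^2(p^2+3)}4+\frac{p^2(p^2-1)}{12}\,\frac{e_1e_2}{e_3}.
\]
\end{remark}

\end{document}
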